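\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dom}{\operatorname{dom}}

\title[De Finetti theorems without moments]{De Finetti theorems for easy quantum groups\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

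\begin{abstract}
We extend the ten de Finetti theorems of Banica, Curran and Speicher from bounded variables to self-adjoint operators affiliated with a W$^*$-probability space. No moment is assumed finite, and the state need not be a trace. For the free orthogonal and free bistochastic groups the conclusion has to change, because the conditional variance can be identically infinite. We show that the invariant sequences have the form $w^{-1}s_iw^{-1}$, where $(s_i)$ is a bounded operator-valued semicircular family and $w$ is a positive injective element of the tail algebra. For tracial states we also treat all orthogonal easy quantum groups, with no commutation relations on the variables.
\end{abstract}

\maketitle

\section*{Introduction}

The classical theorems on distributional symmetries require no integrability. By de Finetti's theorem, every infinite exchangeable sequence of real random variables is a mixture of i.i.d.\ sequences. The mixed laws are centered Gaussians if the sequence is orthogonally invariant (Freedman \cite{fre}). They are Gaussians if it is invariant under the orthogonal matrices fixing $(1,\dots,1)$ (Smith \cite{smi}). Thus the finiteness of conditional moments is part of the conclusion. See \cite{kal} for an account.

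K\"ostler and Speicher \cite{ks} proved the free analogue of de Finetti's theorem, and Curran \cite{cur} that of Freedman's theorem. Banica, Curran and Speicher \cite[Theorem 1]{bcs} then gave a common treatment of the ten easy quantum groups
\[
S^+,\ H^+,\ O^+,\ B^+,\qquad H^*,\ O^*,\qquad S,\ H,\ O,\ B .
\]
Their theorem concerns bounded variables. For $O$, $B$ and $O^*$ it therefore has only degenerate instances, and \cite[Remark 5.4]{bcs} extends these three cases to variables with moments of all orders. Later work has enlarged the class of quantum groups \cite{rw,liu1,liu2} and studied finite sequences \cite{wan}. Throughout, invariance is a condition on joint moments, which are assumed to exist.

For unbounded free variables, the scalar theory is due to Bercovici and Voiculescu \cite{bv}, who showed that the freely stable laws of index $2$ are semicircular. Related characterizations appear in \cite{cgl}. A de Finetti theorem, however, involves amalgamation over an arbitrary tail algebra. Williams \cite{wil} developed the $R$-transform of unbounded operators over a finite-dimensional algebra, in the tracial case, and gave examples indicating that this theory fails in infinite dimensions.

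In this paper we remove the boundedness assumption from all ten cases. The literal extension of the free Freedman theorem is false. Indeed, there are $O^+$-invariant sequences with $\varphi(px_1^2p)=\infty$ for every nonzero projection $p$ in the tail algebra (Example \ref{ex}). The right notion is the following. We call $(x_i)$ a \emph{weighted semicircular family} over $\B$ if
\[
x_i=\overline{w^{-1}s_iw^{-1}}\qquad(i\in\N),
\]
where $w\in\B$ is positive and injective, and $(s_i)$ is a bounded $\B$-valued free semicircular family with common mean and variance. The bar denotes the closure of the product on its natural domain. The family is \emph{centered} if the $s_i$ have mean zero.

Invariance under $G$ will mean that, for each $n$, the operators $\sum_{i\le n}x_i\otimes u_{ij}$ have the same joint distribution as $x_1,\dots,x_n$. In particular the linear combinations involved must define self-adjoint operators. This is automatic for bounded variables and for tracial states. Definition \ref{def} gives the precise formulation.

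\begin{maintheorem}\label{main}
Let $G$ be one of the ten easy quantum groups above. Let $(x_i)_{i\in\N}$ be a $G$-invariant sequence of self-adjoint operators affiliated with a W$^*$-probability space $(M,\varphi)$, whose spectral projections generate $M$. Then $M$ has a von Neumann subalgebra $\B$, with a $\varphi$-preserving conditional expectation $E$, over which the sequence has the following form.
\begin{enumerate}
\item Free case.
\begin{enumerate}
\item For $G=S^+$, the $x_i$ are free and identically distributed.
\item For $G=H^+$, they are free, identically distributed and even.
\item For $G=O^+$, they form a centered weighted semicircular family. One can take $w=E[(1+x_1^2)^{-1}]^{1/2}$.
\item For $G=B^+$, they form a weighted semicircular family.
\end{enumerate}
\item Half-liberated case, in which the $x_i$ are assumed to half-commute.
\begin{enumerate}
\item For $G=H^*$, the $x_i$ are half-independent and identically distributed.
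\item For $G=O^*$, their conditional law is moreover a symmetrized Rayleigh law.
\end{enumerate}
\item Classical case, in which the $x_i$ are assumed to commute. They are conditionally i.i.d. Their conditional law is even for $G=H$, centered Gaussian for $G=O$, and Gaussian for $G=B$.
\end{enumerate}
\end{maintheorem}

If the $x_i$ are bounded, the weights that we construct are invertible, and we recover \cite[Theorem 1]{bcs}. The substance of Theorem \ref{main} lies in (1c) and (1d). Parts (1a), (1b) and (2a) reduce to the bounded case by functional calculus, and (2b) has a short direct proof. Part (3) consists of the classical results quoted above.

For tracial states we can also drop the commutation relations and allow any easy quantum group. If its category contains the partition with a single block of size four, we call it \emph{cubic}. In that case $(x_i)$ is invariant if and only if the bounded sequence $(\arctan x_i)$ is. All other cases are covered by the next theorem.

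\begin{maintheorem}\label{tracial}
Let $G$ be a noncubic easy quantum group, with category of partitions $D$. Let $(x_i)_{i\in\N}$ be self-adjoint operators affiliated with a tracial W$^*$-probability space $(M,\tau)$. The sequence is $G$-invariant if and only if its tail algebra contains a positive injective element $w$ such that the operators $y_i=wx_iw$ have the following properties.
\begin{enumerate}
\item There is $C$ such that $\|y_i\|_p\le C\sqrt p$ for all $i$ and all $2\le p<\infty$.
\item For all $k\ge1$ and integers $r_0,\dots,r_k\ge0$, there are scalars $c_\pi$ such that
\[
\tau(w^{r_0}y_{i_1}w^{r_1}\cdots y_{i_k}w^{r_k})=\sum_{\pi\in D(k),\ \pi\le\ker\mathbf i}c_\pi\qquad(\mathbf i\in\N^k).
\]
\end{enumerate}
\end{maintheorem}

Here is an outline of the proof of (1c). The Weingarten calculus used in \cite{bcs} is not available, since there are no moments to compute. We use instead that the $x_i$ are free over the tail algebra, and that $x_1$ has the same distribution as $(x_1+\dots+x_n)/\sqrt n$. From subordination for bounded variables we derive an inequality for the graph norm of a free sum, and this inequality survives the passage to unbounded variables. As $n\to\infty$ it shows that $wx_1w$ is densely defined, with conditional variance at most $1$. A central limit argument then shows that $wx_1w$ is bounded. For (1d) we apply this to differences of the variables, and recover the mean by a separate argument.

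Section \ref{sec:back} fixes definitions, and Section \ref{sec:est} contains the estimates for free variables. The semicircular families are constructed in Section \ref{sec:semi}. Theorem \ref{main} is proved in Section \ref{sec:inf}, followed by a converse and the example. Section \ref{sec:trace} is devoted to Theorem \ref{tracial}, and Section \ref{sec:end} to some final remarks.

\section{Background and notation}\label{sec:back}

\subsection*{Unbounded random variables}
A W$^*$-probability space is a von Neumann algebra $M$ with a faithful normal state $\varphi$. It acts on $\Hs=L^2(M,\varphi)$, with cyclic and separating vector $\Omega$. A \emph{random variable} is a self-adjoint operator affiliated with $M$.

The \emph{joint distribution} of a family $(x_i)$ is that of the bounded family $(\arctan x_i)$. We write $(x_i)\sim(y_i)$ if the joint distributions agree. As the states are faithful, this means that there is a state-preserving isomorphism $W^*(x_i)\to W^*(y_i)$ carrying each $x_i$ to $y_i$. Freeness, independence, evenness, commutation and their half-liberated versions also refer to $(\arctan x_i)$. The \emph{tail algebra} of a sequence is $\bigcap_nW^*(x_i:i\ge n)$.

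We recall two notions from \cite{bcs} for bounded self-adjoint variables over $(\B,E)$. A \emph{semicircular family} is a free, identically distributed family whose $\B$-valued free cumulants of order at least $3$ vanish. Variables $t_i$ \emph{half-commute} if $t_it_jt_k=t_kt_jt_i$ for all $i,j,k$. Such variables are \emph{half-independent} over a central subalgebra $\B$ if their squares are conditionally independent and $E[t_{i_1}\cdots t_{i_k}]=0$ unless the word is balanced. Here \emph{balanced} means that each index occupies equally many odd and even positions.

Two faithful normal representations of a von Neumann algebra have unitarily equivalent amplifications. Hence, for $a_i\in M$, a statement of the form ``the operator $\sum a_ix_i$ on $\bigcap\dom x_i$ has self-adjoint closure $y$'' is preserved and reflected by normal unital embeddings. We use this without further comment. We also use Douglas's lemma: if $A,T$ are bounded and $AA^*\le c\,TT^*$, then the range of $A$ is contained in that of $T$.

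\subsection*{Quantum invariance}
Let $G=(G_n)$ be an easy quantum group \cite{bs} with category of partitions $D$. Then $C(G_n)$ is the universal C$^*$-algebra generated by the self-adjoint entries of an orthogonal matrix $u=(u_{ij})$ such that $u^{\otimes k}$ fixes the vectors
\[
T_\pi=\sum_{\pi\le\ker\mathbf i}e_{i_1}\otimes\dots\otimes e_{i_k}\qquad(\pi\in D(k)).
\]
The Haar state $h$ is a faithful trace on $L^\infty(G_n)$, and $(\id\otimes h)(u^{\otimes k})$ is the orthogonal projection onto the span of these vectors.

If $G$ is cubic, then the $u_{ij}^2$ are projections with sum $1$ along each row and column. Otherwise all blocks of partitions in $D$ have size at most two \cite{web}, so $G_n$ contains the bistochastic group $B_n$. Among the ten quantum groups of Theorem \ref{main}, the cubic ones are $S,H,H^*,S^+,H^+$.

For a sequence $(x_i)$ we put $\D_n=\bigcap_{i\le n}\dom x_i$.

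\begin{definition}\label{def}
A sequence $(x_i)_{i\in\N}$ of random variables is \emph{$G$-invariant} if, for each $n$, the sums $y_j=\sum_{i\le n}x_i\otimes u_{ij}$ are well defined and $(y_1,\dots,y_n)\sim(x_1,\dots,x_n)$, with respect to $\varphi\otimes h$ and $\varphi$. The sums are understood as follows.
\begin{enumerate}
\item If $G$ is cubic, then $y_j$ is the direct sum of the operators $x_i\otimes u_{ij}$ on the ranges of the projections $1\otimes u_{ij}^2$. It is always well defined, and $\arctan y_j=\sum_i\arctan(x_i)\otimes u_{ij}$.
\item Otherwise, we require that the sum be essentially self-adjoint on $\bigcap_{i\le n}\dom(x_i\otimes1)$, and $y_j$ is its closure. Likewise we require that each sum $\sum_{i\le n}f_ix_i$, $f\in\R^n$, be essentially self-adjoint on $\D_n$. Its closure is denoted by $x(f)$.
\end{enumerate}
\end{definition}

Note that $x(f)$ is defined for $f$ in the space $\R^{(\infty)}$ of finitely supported sequences, and that $\D_n$ is a core for it whenever $f\in\R^n$. The requirements in (2) hold automatically if $M$ is finite, since closed symmetric operators affiliated with a finite algebra are self-adjoint. For bounded variables, the definition says that the moment tensors are fixed by $(\id\otimes h)(u^{\otimes k})$. This is equivalent to the definition in \cite{bcs}.

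\begin{lemma}\label{sub}
Suppose that the condition of Definition \ref{def} holds for a given $n$. Let $v$ be the image of $u$ under a unital $*$-homomorphism from $C(G_n)$ to a tracial W$^*$-probability space $Q$. Then $(\sum_ix_i\otimes v_{ij})_{j\le n}\sim(x_j)_{j\le n}$. In particular, a $G$-invariant sequence is invariant under every cubic easy quantum subgroup of $G$.
\end{lemma}

\begin{proof}
In the cubic case, first replace $x_i$ by $\arctan x_i$. By invariance of $h$, the map $u_{ij}\mapsto\sum_ku_{ik}\otimes v_{kj}$ extends to a state-preserving normal embedding $\gamma:L^\infty(G_n)\to L^\infty(G_n)\otimes Q$. Put $z_j=(\id\otimes\gamma)(y_j)$, so that $(z_j)\sim(x_j)$.

The space $\bigcap_i\dom(x_i\otimes1\otimes1)$ is a core for $z_j$. It is contained in $\bigcap_k\dom(y_k\otimes1)$, and on it $z_j$ agrees with the symmetric operator $\sum_ky_k\otimes v_{kj}$. So the closure of the latter is $z_j$. Now apply the isomorphism $y_k\mapsto x_k$. If $v$ comes from a cubic quantum group, the direct sum of Definition \ref{def}(1) is a self-adjoint extension of the sum on the common domain, hence equals its closure.
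\end{proof}

\begin{lemma}\label{aut}
Let $G$ be noncubic, and let $(x_i)$ be a $G$-invariant sequence generating $M$. Let $\Gamma=\bigcup_nB_n$; if $O\subset G$, we may also take $\Gamma=\bigcup_nO_n$. Then $\Gamma$ acts on $M$ by $\varphi$-preserving automorphisms $\alpha_g$ with $\alpha_g(x(f))=x(gf)$. They fix the tail algebra pointwise.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sub} with $Q=\C$ to the matrices $g\oplus1_m$, for all $m$. This gives a state-preserving normal endomorphism $\alpha_g$ with $\alpha_g(x_j)=x(ge_j)$. The self-adjoint operators $\alpha_g(x(f))$ and $x(gf)$ agree on $\D_N$ for large $N$, so they are equal. Hence $\alpha$ is an action. Finally, $\alpha_g$ fixes all but finitely many $x_i$.
\end{proof}

\subsection*{Freeness with amalgamation}
We use the following two results. Neither requires a trace.

\begin{theorem}[K\"ostler--Speicher \cite{ks}]\label{thm:ks}
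Let $M$ be generated by a bounded $S^+$-invariant sequence. Then there is a $\varphi$-preserving conditional expectation onto the tail algebra, and the sequence is free and identically distributed with respect to it.
\end{theorem}

\begin{theorem}[Voiculescu's inequality, in the form of \cite{jun}]\label{thm:voi}
If $a_1,\dots,a_n$ are bounded, self-adjoint, centered and free with respect to a faithful normal conditional expectation $E$, then
\[
\Big\|\sum a_k\Big\|\le\max_k\|a_k\|+2\Big\|\sum E[a_k^2]\Big\|^{1/2}.
\]
\end{theorem}

Suppose that the $x_i$ generate $M$ and are free with respect to a $\varphi$-preserving conditional expectation $E:M\to\B$. For $I\subset\N$, put $A_I=W^*(\B,x_i:i\in I)$, and let $P_I$ be the projection onto $L^2(A_I)=\overline{A_I\Omega}$. We write $A_i=A_{\{i\}}$ and $P=P_\emptyset$.

For any partition of $\N$ into sets $I$, the algebra $M$ is the free product of the $A_I$ over $\B$. Thus $\Hs$ is the orthogonal sum of $L^2(\B)$ and of the spaces spanned by the reduced words $a_1\cdots a_r\Omega$ of each type. The projection $P_I$ commutes with $A_I$ and implements a conditional expectation $E_I$ onto $A_I$. Since $E$ is faithful, $E[a]$ is injective whenever $a\in M$ is positive and injective.

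\section{Subordination estimate}\label{sec:est}

In this section we remain in the free product setting just described. The first lemma says that a vector in the domains of two free copies of an operator lies in the range of an element of $\B$.

\begin{lemma}\label{domain}
Let $I,J$ be disjoint. Let $a_1\in A_I$, $a_2\in A_J$ and $w\in\B$ be positive, with $E[a_1^2]=E[a_2^2]=w^2$. Then $a_1\Hs\cap a_2\Hs\subset w\Hs$.
\end{lemma}

\begin{proof}
Write $M$ as the free product of $A_I$, $A_J$ and $A_{\N\setminus(I\cup J)}$. Let $1-Q_1$ be the projection onto the closed span of the reduced words with first letter in $A_I$. Define $Q_2$ in the same way from $A_J$. Both projections commute with $\B$, and $1-Q_1\le Q_2$.

For $a\in A_I$ we have $Q_1aQ_1=E[a]Q_1$. So $(Q_1a_1)(Q_1a_1)^*=w^2Q_1\le w^2$, which gives $Q_1a_1\Hs\subset w\Hs$. Similarly $Q_2a_2\Hs\subset w\Hs$. It remains to write $\zeta=Q_1\zeta+(1-Q_1)Q_2\zeta$.
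\end{proof}

The next inequality is our main tool. It comes from the subordination property of Voiculescu and Biane \cite{bia,voi2}; see also \cite{bms}. We include the argument for the special case that we need, to make clear that no trace is involved.

\begin{proposition}\label{key}
Let $n\ge2$, let $I_1,\dots,I_n$ be disjoint, and let $X_k$ be a random variable affiliated with $A_{I_k}$. Suppose that the $X_k$ have the same even $\B$-valued distribution. Suppose also that their sum is essentially self-adjoint on $\bigcap_k\dom X_k$, with closure $X$. Put $w=E[(1+X^2)^{-1}]^{1/2}$. Then for $\zeta\in\bigcap_k\dom X_k$ we have $P_{I_1}\zeta\in w\Hs$, and
\begin{equation}\label{eq:key}
\Big(1-\frac1n\Big)\|w^{-1}P_{I_1}\zeta\|^2+\|wX_1P_{I_1}\zeta\|^2\le\|\zeta\|^2+\|X\zeta\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $I=I_1$. Assume first that the $X_k$ are bounded, so that $w$ is invertible, and put $R=(\ii-X)^{-1}$.

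View $M$ as the free product of $A_I$ and $A_{\N\setminus I}$. Then
\[
\Hs=(\B\oplus\mathcal F)\otimes_\B L^2(A_I),
\]
where $\mathcal F$ is the Hilbert $\B$-module spanned by the reduced words with last letter in $A_{\N\setminus I}$. Left multiplication by $X_2+\dots+X_n$ preserves $\B\oplus\mathcal F$, and left multiplication by $X_1$ preserves $\mathcal F$. Hence $X-X_1P_I=T\otimes1$ for a self-adjoint operator $T$ on the module $\B\oplus\mathcal F$. The Schur complement of $\ii-T$ on the summand $\B$ is an element $\omega$ of $\B$. The Schur complement of $\ii-X$ on $L^2(A_I)$ is then $\omega-X_1$, so
\[
E_I[R]=(\omega-X_1)^{-1}.
\]

It follows that $E[X_kR]=E[X_1R]=\omega E[R]-1$ for all $k$. Summing over $k$ gives $\ii E[R]-1=n(\omega E[R]-1)$. As $X$ is even, $E[R]=-\ii w^2$. Therefore
\[
\omega=\ii V,\qquad V=\frac1n+\Big(1-\frac1n\Big)w^{-2}.
\]
Taking imaginary parts in $E_I[R]=(\ii V-X_1)^{-1}$, we obtain
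\[
E_I[(1+X^2)^{-1}]=K^{-1},\qquad K=V+X_1V^{-1}X_1\in A_I .
\]
So $K^{1/2}P_I(1+X^2)^{-1/2}$ is a contraction. In other words,
\[
\langle KP_I\zeta,P_I\zeta\rangle\le\|\zeta\|^2+\|X\zeta\|^2.
\]
We have $V\ge(1-1/n)w^{-2}$, and $V^{-1}\ge w^2$ because $w\le1$. This proves \eqref{eq:key} for bounded variables.

In general, apply this to the truncations $X_k1_{[-r,r]}(X_k)$, and let $w_r$ be the corresponding weights. As $r\to\infty$, the sums of the truncations converge to $X$ on a core, hence in the strong resolvent sense. Thus $w_r\to w$ strongly. The right side of \eqref{eq:key} converges to its value for the $X_k$, and so does the second term on the left. The vectors $w_r^{-1}P_I\zeta$ are therefore bounded, and any weak cluster point $\eta$ satisfies $w\eta=P_I\zeta$. We conclude by weak lower semicontinuity of the norm.
\end{proof}

\section{Weighted semicircular families}\label{sec:semi}

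In this section $(x_i)$ is an $O^+$-invariant or $B^+$-invariant sequence generating $M$, with tail algebra $\B$. By Lemma \ref{sub} and Theorem \ref{thm:ks}, it is free and identically distributed over $\B$. We set
\[
\begin{array}{lll}
\Gamma=\bigcup_nO_n,&F=\R^{(\infty)}&\text{if }G=O^+,\\[2pt]
\Gamma=\bigcup_nB_n,&F=\{f\in\R^{(\infty)}:\sum f_i=0\}&\text{if }G=B^+.
\end{array}
\]
In both cases $F$ is dense in real $\ell^2$, and $\Gamma$ is transitive on the unit vectors of $F$. Let $U_g$ be the unitary $a\Omega\mapsto\alpha_g(a)\Omega$. It fixes $L^2(\B)$ pointwise, so $E\circ\alpha_g=E$. Hence the operators $x(f)$, for unit vectors $f\in F$, have a common even $\B$-valued distribution. We put
\[
w_0=E[(1+x(f)^2)^{-1}]^{1/2}\qquad(f\in F,\ \|f\|=1).
\]

\begin{proposition}\label{semi}
For $m\ge4$ we have $\D_m\subset w_0\Hs$, and $w_0^{-1}\D_m$ is dense in $\Hs$. Moreover, there is a centered semicircular family $(s_i)$ over $\B$, with $s_i\in A_i$, such that
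\begin{equation}\label{eq:semi}
w_0\,x(f)\zeta=\sum_if_is_i\,w_0^{-1}\zeta\qquad(m\ge4,\ f\in F\cap\R^m,\ \zeta\in\D_m).
\end{equation}
\end{proposition}

\begin{proof}
The inclusion $\D_4\subset w_0\Hs$ follows from Lemma \ref{domain}, applied to the operators $(1+x(d)^2)^{-1/2}$ with $d=(e_1-e_2)/\sqrt2$ and $d=(e_3-e_4)/\sqrt2$.

Fix $m\ge4$ and a unit vector $f\in F\cap\R^m$. Let $I_1,I_2,\dots$ be the consecutive intervals of length $m$ in $\N$, and let $f^{(k)}$ be the translate of $f$ supported in $I_k$. For $n\ge2$,
\[
\bar f=(f^{(1)}+\dots+f^{(n)})/\sqrt n
\]
is again a unit vector of $F$.

\emph{Step 1: finite variance.} Let $\mathcal G\subset\Hs\oplus\Hs$ be the closure of the graph of $w_0x(f)w_0$ on the domain $w_0^{-1}\D_m$. It is weakly closed. Proposition \ref{key} applies to $X_k=x(f^{(k)})/\sqrt n$, with $X=x(\bar f)$ and $w=w_0$.

Let $\beta\in L^2(\B)$ and $\zeta=(1+X^2)^{-1}\beta$. Then
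\[
P\zeta=w_0^2\beta,\qquad\|\zeta\|^2+\|X\zeta\|^2=\|w_0\beta\|^2 .
\]
Choose $\zeta_l\in\D_{nm}$ converging to $\zeta$ in the graph norm of $X$. Since $P_{I_1}$ commutes with $A_{I_1}$, we have $P_{I_1}\zeta_l\in\D_m$. So the pairs
\[
\big(w_0^{-1}P_{I_1}\zeta_l,\ w_0x(f)P_{I_1}\zeta_l\big)
\]
belong to $\mathcal G$. By \eqref{eq:key} they have a weak cluster point $(\eta_n,\xi_n)\in\mathcal G$ with
\[
(1-1/n)\|\eta_n\|^2+\|\xi_n\|^2/n\le\|w_0\beta\|^2 .
\]
Also $w_0P\eta_n=P\zeta$, so $P\eta_n=w_0\beta$ and $\|\eta_n\|^2=\|w_0\beta\|^2+\|\eta_n-w_0\beta\|^2$. Substituting this, we find
\[
(n-1)\|\eta_n-w_0\beta\|^2+\|\xi_n\|^2\le\|w_0\beta\|^2 .
\]
Letting $n\to\infty$ gives a pair $(w_0\beta,\xi)\in\mathcal G$ with $\|\xi\|\le\|w_0\beta\|$. As $w_0L^2(\B)$ is dense in $L^2(\B)$, the same holds with any vector of $L^2(\B)$ in place of $w_0\beta$.

In particular the closure of $w_0^{-1}\D_m$ contains $\Omega$. It is invariant under $M'$, so it is all of $\Hs$. Thus $w_0x(f)w_0$, on its natural domain, is densely defined and symmetric. Its closure $y(f)$ is affiliated with $A_{I_1}$, and we have shown that
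\begin{equation}\label{eq:var}
L^2(\B)\subset\dom y(f),\qquad\|y(f)\beta\|\le\|\beta\|\quad(\beta\in L^2(\B)).
\end{equation}

\emph{Step 2: boundedness.} By scaling, $y(f)$ and $\xi(f)=y(f)\Omega$ are defined for all $f\in F$. For $f\in F\cap\R^m$ and $\eta$ in the dense space $w_0^{-1}\D_m$, we have $\langle\xi(f),\eta\rangle=\langle\Omega,w_0x(f)w_0\eta\rangle$. Hence $\xi$ is linear on $F$. Also $U_gy(f)U_g^*=y(gf)$, so $U_g\xi(f)=\xi(gf)$. Choosing $g$ with $gf=-f$ shows that $P\xi(f)=0$.

Return to the unit vector $f\in F\cap\R^m$, and write $y=y(f)$. Put $p_r=1_{[0,r]}(|y|)$ and $y_r=p_ryp_r$. Then $y_r$ is a self-adjoint element of $A_{I_1}$, and $y_r\Omega\to\xi(f)$. By \eqref{eq:var}, $E[y_r^2]\le1$. Given $\varepsilon>0$, take $a_1=y_r-E[y_r]$ with $r$ large. Then
\[
E[a_1]=0,\qquad E[a_1^2]\le1,\qquad\|a_1\Omega-\xi(f)\|\le\varepsilon .
\]
Let $a_k\in A_{I_k}$ be the translates of $a_1$, and put $\bar a=(a_1+\dots+a_n)/\sqrt n$. The vectors $a_k\Omega-\xi(f^{(k)})$ lie in the mutually orthogonal spaces $(P_{I_k}-P)\Hs$. Therefore $\|\bar a\Omega-\xi(\bar f)\|\le\varepsilon$. By Theorem \ref{thm:voi}, $\|\bar a\|\le3$ for large $n$.

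Applying $U_g$ with $g\bar f=f$, we see that $\xi(f)$ is within $\varepsilon$ of the weakly compact set $\{a\Omega:a=a^*\in M,\ \|a\|\le3\}$. As $\varepsilon$ is arbitrary, $\xi(f)=s(f)\Omega$ for a self-adjoint $s(f)\in M$ of norm at most $3$. The closed operator $y(f)$ agrees with $s(f)$ on $M'\Omega$, so $y(f)=s(f)$.

\emph{Step 3: the distribution.} The map $s$ is linear and bounded on $F$, so it extends to real $\ell^2$. Put $s_i=s(e_i)$. Then \eqref{eq:semi} holds.

For every $N$, the vector $e_i$ is a limit of vectors of $F$ supported in $J_N=\{i\}\cup[N,\infty)$. So $s_i\Omega\in P_{J_N}\Hs$. The projections $P_{J_N}$ decrease to $P_{\{i\}}$, hence $s_i\in A_i$. In particular the $s_i$ are free over $\B$.

The $\B$-valued distribution of $s(f)$ is constant on the unit sphere of $F$, hence on that of $\ell^2$. We finish with the usual cumulant argument (cf.\ \cite{nic}). Comparing $s_1$ with $(s_1+s_2)/\sqrt2$ gives $\kappa^{(k)}=2^{1-k/2}\kappa^{(k)}$ for the $\B$-valued free cumulants of $s_1$. These therefore vanish for $k\ne2$.
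\end{proof}

For $B^+$, this describes only the differences $x_i-x_j$. The common mean may be unbounded even after multiplication by $w_0$ on both sides, so a smaller weight is needed.

\begin{proposition}\label{mean}
Let $G=B^+$, and let $(s_i)$ be as in Proposition \ref{semi}. There are $w,b,k\in\B$, with $w$ positive and injective and $b=b^*$, such that $\D_8\subset w\Hs$ and
\[
w\,x_i\zeta=(b+k^*s_ik)\,w^{-1}\zeta\qquad(\zeta\in\D_m,\ m\ge\max(i,8)).
\]
\end{proposition}

\begin{proof}
Let $L:\D_4\to\Hs^4$ be the closed column operator with entries $x_1,\dots,x_4$. Put
\[
a=(1+L^*L)^{-1/2}\in A_{\{1,2,3,4\}},\qquad w=E[a^2]^{1/2}.
\]
Then $a\Hs=\D_4$. Applying Lemma \ref{domain} to $a$ and its translate in $A_{\{5,6,7,8\}}$ gives $\D_8\subset w\Hs$. By the closed graph theorem, $c_0=w_0^{-1}a$ belongs to $M$. Since $w^2=w_0E[c_0c_0^*]w_0$, the operator $k=w_0^{-1}w$ is bounded and belongs to $\B$. Thus $w=w_0k=k^*w_0$.

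Consider the operators
\[
\mu_i=w_0x_i-s_iw_0^{-1}\qquad\text{on }\dom x_i\cap w_0\Hs .
\]
By \eqref{eq:semi} with $f=e_i-e_j$, the operators $\mu_1,\dots,\mu_m$ agree on $\D_m$ for $m\ge4$. Write $\mu$ for their common value. Since $x_i$ and $s_i$ are self-adjoint and affiliated with $A_i$, we have
\begin{equation}\label{eq:green}
\langle T\mu\zeta,w_0^{-1}\zeta'\rangle=\langle Tw_0^{-1}\zeta,\mu\zeta'\rangle\qquad(\zeta,\zeta'\in\D_4)
\end{equation}
for every $T$ in the commutant $A_1'$, and for every $T$ in $A_2'$. Let $Q$ be the projection onto the closed span of the reduced words with last letter in $A_1$. Then $P+Q\in A_1'$ and $Q\in A_2'$. So \eqref{eq:green} also holds for $T=P$. As $w_0^{-1}\D_4$ is dense, it follows that
\begin{equation}\label{eq:ker}
\zeta\in\D_4,\ P\zeta=0\quad\Longrightarrow\quad P\mu\zeta=0 .
\end{equation}

Since $(Pa)(Pa)^*=w^2P$, the operator $J=w^{-1}Pa$ is a coisometry from $\Hs$ onto $L^2(\B)$. The operator $c=\mu a=w_0(x_1a)-s_1c_0$ belongs to $M$, and by \eqref{eq:ker}, $Pc$ vanishes on $\ker J$. Hence $Pc=\nu J$ for a bounded operator $\nu$ on $L^2(\B)$. On $L^2(\B)$ we have $Ja=w$, so $\nu w=E[ca]$. As $w$ has dense range, $\nu$ commutes with the commutant of $\B$ on $L^2(\B)$. Thus $\nu\in\B$. We now have
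\begin{equation}\label{eq:root}
P\mu\zeta=\nu w^{-1}P\zeta,\qquad Pw_0^{-1}\zeta=kw^{-1}P\zeta\qquad(\zeta\in\D_4).
\end{equation}
The vectors $w^{-1}P\zeta$ exhaust $L^2(\B)$. So \eqref{eq:green} with $T=P$ says that $b=k^*\nu$ is self-adjoint.

Let $\zeta\in\D_8$ and $T\in M'$. Applying \eqref{eq:root} to $T\zeta$ gives $PT(\mu\zeta-\nu w^{-1}\zeta)=0$. Since $M'\Omega$ is dense, $\mu\zeta=\nu w^{-1}\zeta$. Finally, for $\zeta\in\D_m$ with $m\ge\max(i,8)$,
\[
wx_i\zeta=k^*(\mu\zeta+s_iw_0^{-1}\zeta)=(b+k^*s_ik)w^{-1}\zeta.\qedhere
\]
\end{proof}

\section{Unbounded quantum invariant sequences}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\B$ be the tail algebra. By Lemma \ref{sub} and Theorem \ref{thm:ks}, in all four cases the $x_i$ are free and identically distributed over $\B$. For $H^+$, changing the sign of one variable defines a $\varphi$-preserving automorphism fixing $\B$, so the distribution is even.

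For $O^+$ and $B^+$, Propositions \ref{semi} and \ref{mean} give a positive injective $w\in\B$ and a semicircular family, which we again denote by $(s_i)$, such that
\begin{equation}\label{eq:form}
\D_m\subset w\Hs,\qquad wx_i\zeta=s_iw^{-1}\zeta\qquad(\zeta\in\D_m,\ m\ge\max(i,8)).
\end{equation}
For $O^+$ the family is centered and $w=w_0$. The symmetric operator $w^{-1}s_iw^{-1}$ extends the restriction of $x_i$ to the core $\D_m$. Its closure is therefore $x_i$.

(2) The variables $t_i=\arctan x_i$ half-commute, so their squares are central in $M$. Let $\B$ be the tail algebra of $(t_i^2)$. Being central, it is the range of a $\varphi$-preserving conditional expectation $E$. The classical de Finetti theorem shows that the $t_i^2$ are conditionally i.i.d.\ given $\B$.

We use the matrix model of \cite[Example 2.4]{bcs}. Let $z_i$ be independent uniform variables on the unit circle, and put
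\[
v_i=\begin{pmatrix}0&z_i\\ \bar z_i&0\end{pmatrix}.
\]
The $v_i$ are half-commuting self-adjoint unitaries, so $\operatorname{diag}(v_1,\dots,v_n)$ satisfies the relations of $H_n^*$. Lemma \ref{sub} gives $(t_i\otimes v_i)\sim(t_i)$. Since $(t_i\otimes v_i)^2=t_i^2\otimes1$, we get
\[
\varphi(b\,t_{i_1}\cdots t_{i_k})=\varphi(b\,t_{i_1}\cdots t_{i_k})\ \mathbb E\,\tr(v_{i_1}\cdots v_{i_k})
\]
for every polynomial $b$ in the squares, hence for every $b\in\B$. The last factor vanishes unless the word is balanced. This proves (2a).

A balanced word in half-commuting variables can be rearranged into a product of squares. So $(t_i)$ and $(|t_i|\otimes v_i)$ have the same $\B$-valued moments. We may therefore identify $x_i$ with the self-adjoint off-diagonal $2\times2$ matrix whose upper entry is $\xi_i=|x_i|z_i$. Given $\B$, the $\xi_i$ are i.i.d.\ with a rotation invariant law on $\C$. Write its characteristic function as $\psi(|\cdot|)$, with $\psi$ real.

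If $G=O^*$, Lemma \ref{aut} shows that $|\xi_1+\dots+\xi_n|/\sqrt n$ and $|\xi_1|$ have the same conditional law. By rotation invariance, almost surely $\psi(\sqrt n\,t)=\psi(t)^n$ for all $n$ and $t\ge0$. As $\psi$ is continuous and $\psi(0)=1$, this forces $\psi(t)=e^{-ct^2}$. So $\xi_i$ is conditionally a centered complex Gaussian variable, which proves (2b).

(3) For commuting variables and classical groups, Definition \ref{def} is the usual notion of invariance. The cases $S$, $O$ and $B$ are the theorems of de Finetti, Freedman \cite{fre} and Smith \cite{smi} stated in the Introduction. The case $H$ follows from the case $S$ by a sign change, as in (1).
\end{proof}

\begin{remark}\label{converse}
Parts (1c) and (1d) have a converse. Let $(x_i)$ be a weighted semicircular family, and let $G=B^+$, or $G=O^+$ if the family is centered. By the moment-cumulant formula, the joint moments of $w,s_1,\dots,s_n$ are combinations of the tensors $T_\pi$, $\pi\in D$, as in \cite[Proposition 4.3]{bcs}. Hence $(w\otimes1,\sum_is_i\otimes u_{ij})_j\sim(w,s_j)_j$. So the closures $z_j$ of
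\[
(w\otimes1)^{-1}\Big(\sum_is_i\otimes u_{ij}\Big)(w\otimes1)^{-1}
\]
are self-adjoint, and $(z_j)\sim(x_j)$. If $\varphi$ is a trace, then $z_j=\sum_ix_i\otimes u_{ij}$ in the algebra of affiliated operators, and $(x_i)$ is $G$-invariant.

For general $\varphi$, the same conclusion holds if the sums in Definition \ref{def} are well defined and \eqref{eq:form} is satisfied. Indeed, for $n\ge8$ the operators $z_j$ and $y_j$ then agree on a core for $y_j$. Smaller $n$ follow from Lemma \ref{sub}, applied to $u\oplus1$.
\end{remark}

\begin{example}\label{ex}
In a tracial W$^*$-probability space, let $(s_i)$ be free standard semicircular variables. Let $w$ be a positive injective contraction, free from them, with $\tau(w^{-2})=\infty$. Then $(s_i)$ is a semicircular family over $W^*(w)$, so $x_i=w^{-1}s_iw^{-1}$ is $O^+$-invariant by Remark \ref{converse}. By freeness, its tail algebra is contained in $W^*(w)$. For every nonzero projection $p\in W^*(w)$, freeness and monotone convergence give
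\[
\tau(px_1^2p)=\tau(w^{-2})\,\tau(pw^{-2})=\infty .
\]
So the conditional variance is identically infinite. In Freedman's theorem, by contrast, it is almost surely finite.
\end{example}

\section{Sequences without commutation relations}\label{sec:trace}

We now assume that the state is a trace $\tau$. The affiliated operators form a topological $*$-algebra $L^0(M)$ for convergence in measure. On it the continuous functional calculus is continuous, and the norms $\|\cdot\|_p$ are lower semicontinuous (Fatou's lemma, see \cite{fk}). On bounded subsets of $M$, convergence in measure is convergence in $L^2$.

The idea of restoring integrability by a change of density goes back to Nikishin and Maurey; see \cite{pr} for noncommutative $L^p$-spaces with $0<p<1$. Here the density has to lie in the tail algebra and be fixed by the quantum group. We first find a cutoff without these properties, and then use it to control a canonical weight.

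\begin{lemma}\label{cut}
Let $G$ be noncubic, let $(x_i)$ be $G$-invariant, and let $\varepsilon>0$. There is a projection $q\in W^*(x_1,\dots,x_4)$ with $\tau(1-q)<\varepsilon$ and $qx_5q\in L^2(M)$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_N\in M$ and $Z=\sum z_ka_k$, where the $z_k$ are independent standard complex Gaussian variables. Then
\[
\frac{\partial}{\partial z_k}\,Z(1+Z^*Z)^{-1}=(1+ZZ^*)^{-1}a_k(1+Z^*Z)^{-1}.
\]
Gaussian integration by parts therefore gives
\begin{equation}\label{eq:gauss}
\sum_k\mathbb E\,\big\|(1+ZZ^*)^{-1/2}a_k(1+Z^*Z)^{-1/2}\big\|_2^2=\mathbb E\,\tau\big(Z^*Z(1+Z^*Z)^{-1}\big)\le1 .
\end{equation}
By truncation and Fatou's lemma, the left side is at most $1$ for all $a_k\in L^0(M)$.

Let $F=\{f\in\R^{(\infty)}:\sum f_i=0\}$. For $f,f',f''\in F$, put $Z=x(f')+\ii x(f'')$ and
\[
\Phi(f,f',f'')=\big\|(1+ZZ^*)^{-1/2}x(f)(1+Z^*Z)^{-1/2}\big\|_2^2 .
\]
By Lemma \ref{aut}, $\Phi$ depends only on the Gram matrix of the three vectors. It is a lower semicontinuous function of this matrix, since the vectors can be chosen continuously in a fixed three-dimensional subspace of $F$.

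Let $(d_k)$ be an orthonormal sequence in $F$, and write $N^{-1/2}\sum_{k\le N}z_kd_k=f'_N+\ii f''_N$. Apply \eqref{eq:gauss} to $a_k=x(d_k)/\sqrt N$. The $N$ terms are equal, so $\mathbb E\,\Phi(d_1,f_N',f_N'')\le1$. The Gram matrix of $(d_1,f'_N,f''_N)$ tends almost surely to $\operatorname{diag}(1,\frac12,\frac12)$. By Fatou's lemma, $\Phi\le1$ on triples with this Gram matrix.

Choose such a triple with $f=(e_5-e_4)/\sqrt2$ and $f',f''\in F\cap\R^3$. Then choose a projection $q\in W^*(x_1,\dots,x_4)$ with $\tau(1-q)<\varepsilon$ such that $Zq$, $Z^*q$ and $x_4q$ are bounded. The finiteness of $\Phi$ gives $qx(f)q\in L^2(M)$, and the lemma follows.
\end{proof}

Let $(\sigma_i)$ be free standard semicircular variables in an auxiliary algebra with trace $\tr$. For a self-adjoint tuple $a=(a_1,\dots,a_N)$ in $L^0(M)$, put
\[
X(a)=\frac1{\sqrt N}\sum_ia_i\otimes\sigma_i,\qquad W(a)=(\id\otimes\tr)\big[(1+X(a)^2)^{-1}\big].
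\]
Then
\begin{equation}\label{eq:dyson}
\frac1N\sum_i\big(W(a)^{1/2}a_iW(a)^{1/2}\big)^2=1-W(a).
\end{equation}
Moreover, if $v$ is an orthogonal matrix with self-adjoint entries in a tracial W$^*$-probability space, then
\begin{equation}\label{eq:inv}
W\Big(\big(\textstyle\sum_ia_i\otimes v_{ij}\big)_j\Big)=W(a)\otimes1 .
\end{equation}
By continuity in measure, it suffices to check these identities for bounded $a_i$. In that case $X(a)$ is $M$-valued semicircular, with variance $\eta(b)=\frac1N\sum a_iba_i$. The quadratic equation for its Cauchy transform \cite{voi1,spe}, at the point $\ii$, reads $W(a)^{-1}=1+\eta(W(a))$. This is \eqref{eq:dyson}. The variance of the transformed tuple sends $b\otimes1$ to $\eta(b)\otimes1$, which gives \eqref{eq:inv}.

\begin{proposition}\label{limit}
Let $G$ be noncubic, and let $(x_i)$ be $G$-invariant. Then $W_N=W(x_1,\dots,x_N)$ converges in $L^2(M)$ to a positive injective element $W$ of the tail algebra.
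\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$, and take $q$ from Lemma \ref{cut}. Truncate the operators $qx_iq$, $i\ge5$, at a common level, to get bounded $t_i$ with $\|qx_iq-t_i\|_2<\varepsilon$. Put
\[
X_N=X(x_1,\dots,x_N),\qquad Y_N=N^{-1/2}\sum_{i=5}^Nt_i\otimes\sigma_i .
\]
Then $\|Y_N\|\le2\|t_5\|$, and $X_N-Y_N$ is the sum of the three operators
\[
X_N-(q\otimes1)X_N(q\otimes1),\qquad \frac1{\sqrt N}\sum_{i\le4}qx_iq\otimes\sigma_i,\qquad \frac1{\sqrt N}\sum_{i=5}^N(qx_iq-t_i)\otimes\sigma_i .
\]
The first has support of trace at most $2\varepsilon$. The second tends to $0$ in measure. The third has $L^2$-norm at most $\varepsilon$. By the resolvent identity,
\begin{equation}\label{eq:close}
\limsup_N\big\|W_N-(\id\otimes\tr)[(1+Y_N^2)^{-1}]\big\|_2\le2\sqrt{2\varepsilon}+\varepsilon .
\end{equation}

The $M$-valued moments of $Y_N$ are obtained from $1$ by sums, products and applications of $\eta_N(b)=\frac1N\sum_{i=5}^Nt_ibt_i$. Suppose that a bounded sequence $b_N$ converges in $L^2$ to an element $b$ fixed by the finite permutations of $\{5,6,\dots\}$. The inner products of the vectors $t_ibt_i$ depend only on whether the indices coincide, so their Ces\`aro means converge. Thus $\eta_N(b_N)$ converges in $L^2$, and its limit is fixed by the same permutations. By induction, all $M$-valued moments of $Y_N$ converge in $L^2$. By polynomial approximation, so does $(\id\otimes\tr)[(1+Y_N^2)^{-1}]$.

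Now \eqref{eq:close} shows that $(W_N)$ is Cauchy. Its limit $W$ does not change if finitely many $x_i$ are replaced by $0$, so it lies in the tail algebra.

Finally, put $\lambda=2\|t_5\|+2$. The decomposition of $X_N-Y_N$ shows that $1_{(\lambda,\infty)}(|X_N|)$ has trace at most $4\varepsilon$ for large $N$. Hence $\tau(pW)\ge(1+\lambda^2)^{-1}(\tau(p)-4\varepsilon)$ for every projection $p\in M$. The kernel projection of $W$ thus has trace at most $4\varepsilon$, for every $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tracial}]
We may assume that the $x_i$ generate $M$. Suppose that the sequence is $G$-invariant, and put $w=W^{1/2}$.

For (1), fix $N\ge2$ and let $a_i=W_N^{1/2}x_iW_N^{1/2}$ for $i\le N$. By \eqref{eq:dyson}, $\sum a_i^2\le N$, and so the mean $\bar a$ of the $a_i$ is a contraction. By \eqref{eq:inv}, $\alpha_g(W_N)=W_N$ for $g\in B_N$. Hence $\|\sum f_ia_i\|_p$ is proportional to $\|f\|$ on the hyperplane $\sum f_i=0$ of $\R^N$. In particular, it is at least $\|f\|\,\|a_1-\bar a\|_p$ there.

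Take for $f$ the projection to this hyperplane of a standard Gaussian vector $\gamma$. Jensen's inequality and the noncommutative Khintchine inequality for $p\ge2$ \cite{lp,buc} give
\[
\sqrt{N-1}\,\|a_1-\bar a\|_p\le\Big(\mathbb E\Big\|\sum\gamma_ia_i\Big\|_p^2\Big)^{1/2}\le C_0\sqrt p\,\Big\|\Big(\sum a_i^2\Big)^{1/2}\Big\|_p\le C_0\sqrt{pN},
\]
with $C_0$ universal. So $\|a_1\|_p\le1+C_0\sqrt{2p}$. As $N\to\infty$, $a_1$ tends to $y_1$ in measure. Now (1) follows from Fatou's lemma and exchangeability.

For (2), fix $n$. The block diagonal matrix $u\oplus\dots\oplus u$ with $r$ blocks satisfies the relations of $G_{rn}$, because $T_\pi$ for $\C^n\otimes\C^r$ is the tensor product of the vectors $T_\pi$ for the two factors. By Lemma \ref{sub}, there is a trace-preserving embedding $\theta:M\to M\otimes L^\infty(G_n)$ which transforms each consecutive block of $n$ variables by $u$. By \eqref{eq:inv}, $\theta(W_{rn})=W_{rn}\otimes1$ for all $r$. Therefore
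\[
\theta(w)=w\otimes1,\qquad\theta(y_j)=\sum_{i\le n}y_i\otimes u_{ij}\quad(j\le n).
\]
So the moments in (2), for $\mathbf i\in\{1,\dots,n\}^k$, form a vector fixed by $(\id\otimes h)(u^{\otimes k})$. It is thus a combination of the $T_\pi$, $\pi\in D(k)$. Take $n=k$. Since the moments depend only on $\ker\mathbf i$, the resulting formula holds for all $\mathbf i\in\N^k$.

Conversely, assume (1) and (2). By (2), the families $(w,y_j)_{j\le n}$ and $(w\otimes1,\sum_iy_i\otimes u_{ij})_{j\le n}$ have the same joint moments. By (1), for each member $a$ of either family the series for $e^{\ii ta}$ converges in every $L^p$, $p<\infty$. So the traces of all products of such exponentials agree, and the two families have the same joint distribution. The resulting isomorphism carries $x_j=w^{-1}y_jw^{-1}$ to $\sum_ix_i\otimes u_{ij}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

In Section \ref{sec:semi}, quantum invariance served only to obtain freeness over the tail algebra and invariance under the classical groups $O_n$ or $B_n$. The argument therefore also gives an operator-valued Maxwell theorem without moments: an $O$-invariant sequence which is free over its tail algebra is a centered weighted semicircular family.

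The condition on scalar sums in Definition \ref{def}(2) is redundant when $O\subset G$, by the proof of Lemma \ref{sub} with $Q=\C$. We do not know whether it is redundant for $B^+$ when $M$ is not finite.

Finally, Theorem \ref{main} holds for every faithful normal state, whereas Theorem \ref{tracial} is proved only for traces. The trace is used in an essential way in \eqref{eq:gauss}. We leave open whether Theorem \ref{tracial} has a nontracial analogue.

\end{document}
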